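# Orlik–Terao algebras without modular flats

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denham, Garrousian and Tohăneanu decomposed the Orlik–Terao algebra along a modular flat and showed that it is Koszul for supersolvable arrangements. We extend the decomposition to every subarrangement. We deduce formulas for Poincaré series, and obtain rational arrangements of every rank $r\ge3$ that have a Koszul Orlik–Terao algebra and only trivial modular flats. We also prove that every subset of $\mathbb P^2(\mathbb F_p)$ lying on no curve of degree $p$ has a Koszul Orlik–Terao algebra. Consequently, a random subset of fixed density in $(1/2,1)$ is, with probability tending to one, Koszul and not supersolvable.

## 1. Introduction

Let $k$ be an algebraically closed field. A *configuration* $\mathcal A=(f_i)_{i\in E}$ is a finite family of nonzero linear forms on a finite-dimensional $k$-space $V$. It is an *arrangement* if no two forms are proportional. Its Orlik–Terao algebra is
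$$R=R(\mathcal A)=k[y_i:i\in E]\subset k(V),\qquad y_i=1/f_i,\quad \deg y_i=1 .$$

For $S\subseteq E$, write $\langle S\rangle$ for the span of its forms, $V_S$ for their common kernel, and $R(S)=k[y_i:i\in S]$. If $G$ is a flat disjoint from $S$, then $S/G$ denotes the configuration $(f_i|_{V_G})_{i\in S}$. Restriction of functions gives a surjection $R(S)\to R(S/G)$. Let $R_G$ be the span of the monomials whose support has closure $G$.

A flat $X$ is *modular* if $\langle X\rangle\cap\langle G\rangle=\langle X\cap G\rangle$ for all flats $G$. If $X\neq\emptyset$ and $f_i(v)\ne0$ for all $i\in X$, the *fibre* $\mathcal A_v$ is the restriction of $\mathcal A$ to $V_X+kv$.

For a graded module $M$ over a standard graded algebra $A$, put
$$P^A_M=\sum_{i,j}\dim\operatorname{Tor}^A_i(M,k)_j\,s^it^j .$$
We call $M$ *linear* if $P^A_M$ is a series in $st$. The algebra $A$ is *Koszul* if $k$ is linear.

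### Previous results

Denham, Garrousian and Tohăneanu [DGT, Theorem 3.15, Corollary 3.17] proved that a flat $X$ is modular if and only if a natural map
$$R(X)\otimes R/(y_i:i\in X)\longrightarrow R$$
is an isomorphism of $R(X)$-modules. For modular $X$, they showed that $R$ is Koszul if $R(X)$ and $R(\mathcal A_v)$ are. Thus supersolvable arrangements have Koszul Orlik–Terao algebras. They asked whether the converse holds.

Le, Lowen and McCullough [LLM] recently showed that it does not. Using parallel connections, they found irreducible complex counterexamples in every rank $r\ge5$. For Orlik–*Solomon* algebras they found counterexamples in every rank $r\geq 3$. They also proved that an Orlik–Solomon algebra is Koszul if and only if those of a modular flat and its fibre are.

### New results

For any $S\subseteq E$, let $\Phi_d\subseteq R$ be the $R(S)$-module generated by products of at most $d$ elements $y_i$ with $i\notin S$. Put $\operatorname{gr}_SR=\bigoplus_d\Phi_d/\Phi_{d-1}$.

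**Theorem 1.** *For every configuration and every $S\subseteq E$, there is an isomorphism of graded $R(S)$-algebras*
$$\operatorname{gr}_SR\;\cong\bigoplus_{G\text{ flat},\ G\cap S=\emptyset}R_G\otimes R(S/G).$$
*On the right, the product of the summands $G$ and $G'$ is $(a\otimes \bar b)(a'\otimes \bar b')=aa'\otimes\overline{bb'}$ if $G\vee G'$ misses $S$, and is zero otherwise.*

*Moreover $\bar R:=R/(y_i:i\in S)\cong\bigoplus_{G\cap S=\emptyset}R_G$, and the following are equivalent:*

* *(a) $\langle G\rangle\cap\langle S\rangle=0$ for every flat $G$ disjoint from $S$;*
* *(b) the resulting surjection $\bar R\otimes R(S)\to\operatorname{gr}_SR$ is an isomorphism of algebras;*
* *(c) $R$ is a free $R(S)$-module.*

For an arrangement, (a) says exactly that $S$ is a modular flat. Indeed, singletons $G$ show that $S$ is closed, and then [Ox, Proposition 6.9.2] applies. So the decomposition of [DGT] is the case in which every $R(S/G)$ equals $R(S)$. The case $|E\setminus S|=1$ is the known deletion–contraction degeneration, used for example in [BB].

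**Theorem 2.** *Let $\mathcal A$ be an arrangement.*

*(a) If $X$ is a nonempty modular flat, then*
$$P^R_k=P^{R(X)}_k\,P^{R(\mathcal A_v)}_k/(1+st).$$
*Hence $R$ is Koszul if and only if $R(X)$ and $R(\mathcal A_v)$ are.*

*(b) If $S$ is any subset meeting every flat of rank two, then, coefficientwise,*
$$P^R_k\;\le\;P^{\operatorname{gr}_SR}_k=\frac{P^{R(S)}_k}{1-\frac{st}{1+st}\sum_{e\notin S}P^{R(S)}_{R(S/e)}} .$$
*Hence $R$ is Koszul if $R(S)$ is Koszul and each $R(S/e)$ is linear over $R(S)$.*

Part (a) is a quantitative Orlik–Terao counterpart of the equivalence in [LLM]. Part (b) requires no modular flat. It lowers the bound $r\ge5$ to $r\ge3$, which is optimal because arrangements of rank at most two are supersolvable.

**Corollary 3.** *Let $r\ge3$, $\operatorname{char}k\ne2$ and $c\in k\setminus\{0,\pm1\}$. Let $\mathcal A_r$ consist of the forms*
$$x_i\ \ (1\le i\le r),\qquad x_i\pm x_j\ \ (i<j),\qquad x_i-cx_1\ \ (2\le i\le r).$$
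*Then $R(\mathcal A_r)$ is Koszul, and $\mathcal A_r$ has no modular flat of rank $2,\dots,r-1$.*

In characteristic zero, taking $c=2$ gives examples defined over $\mathbb Q$. They are fibres of supersolvable signed-graphic arrangements, a construction of the kind that [LLM] use for Orlik–Solomon algebras. The next theorem gives a different source of Koszul algebras.

**Theorem 4.** *Let $\operatorname{char}k=p$. Regard a set $E\subseteq\mathbb P^2(\mathbb F_p)$ as an arrangement of linear forms on $k^3$.*

*(a) If no nonzero form of degree $p$ vanishes on $E$, then $R(E)$ is Koszul. Such an $E$ is supersolvable only if it contains all $p+1$ points of some line.*

*(b) Fix $1/2<\delta<1$, and include each point in $E$ independently with probability $\delta$. With probability tending to $1$ as $p\to\infty$, the algebra $R(E)$ is Koszul and $E$ is not supersolvable.*

Theorem 4 is proved only in rank three and over prime fields. We do not characterize all Koszul Orlik–Terao algebras.

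## 2. Proof of Theorem 1

Write $y_I=\prod_{i\in I}y_i$. For a circuit $C$ with relation $\sum_{i\in C}c_if_i=0$, put $r_C=\sum_{i\in C}c_i\,y_{C\setminus i}$. Proudfoot and Speyer [PS, Theorem 4] proved that the $r_C$ form a universal Gröbner basis for the ideal of relations among the $y_i$.

The supports of all monomials of $r_C$ have the same closure. This gives Terao's decomposition [Te]:
$$R=\bigoplus_GR_G,\qquad R_GR_{G'}\subseteq R_{G\vee G'}.$$
Every monomial whose support has closure $G$ is divisible by $y_I$ for some basis $I$ of $G$. If $b\in G$, then $y_I\in(y_b)$: either $b\in I$, or we use $r_C$ for the circuit $C\subseteq I\cup b$. Hence $(y_i:i\in S)=\bigoplus_{G\cap S\ne\emptyset}R_G$, which proves the formula for $\bar R$.

Give $y_i$ weight $0$ for $i\in S$ and weight $1$ otherwise. Then $\operatorname{gr}_SR$ is defined by the initial ideal for this weight. Since the Gröbner basis is universal, that ideal is generated by the initial forms of the $r_C$ [St, Corollary 1.9]. If $C\subseteq S$ or $C\cap S=\emptyset$, the initial form is $r_C$ itself. Otherwise it is
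$$y_{C\setminus S}\cdot\sum_{i\in C\cap S}c_i\,y_{(C\cap S)\setminus i}.\tag{1}$$
Thus $\operatorname{gr}_SR=(R(E\setminus S)\otimes R(S))/\mathfrak a$, where $\mathfrak a$ is generated by the elements (1).

Decompose $R(E\setminus S)=\bigoplus_GR_G$ over the flats $G$ of the configuration $E\setminus S$. Define ideals $J_G\subseteq R(S)$ as follows.

* If $\langle G\rangle$ contains some $f_b$ with $b\in S$, put $J_G=R(S)$.
* The remaining $G$ are exactly the flats of $\mathcal A$ disjoint from $S$. For these put $J_G=\ker(R(S)\to R(S/G))$.

The $J_G$ increase with $G$, so $\mathfrak b=\bigoplus_GR_G\otimes J_G$ is an ideal. The quotient by $\mathfrak b$ is the algebra in the theorem. We show that $\mathfrak a=\mathfrak b$.

*The inclusion $\mathfrak a\subseteq\mathfrak b$.* In (1), let $G$ be the closure of $C\setminus S$ in $E\setminus S$. The first factor lies in $R_G$. The second equals $(\sum_{C\cap S}c_if_i)/\prod_{C\cap S}f_i$. Its numerator vanishes on $V_G$, so it lies in $J_G$.

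*The inclusion $\mathfrak b\subseteq\mathfrak a$.* It suffices to show that $y_I\otimes J_G\subseteq\mathfrak a$ for each basis $I$ of $G$. If $f_b\in\langle I\rangle$ for some $b\in S$, then the element (1) for the circuit in $I\cup b$ divides $y_I$.

Otherwise $J_G$ is generated by the elements $r_{C'}$, where $C'$ runs over the circuits of $S/G$. The set $C'\cup I$ carries exactly one linear relation up to scalars. Its support is a circuit $C$ with $C\cap S=C'$, and its coefficients on $C'$ define $r_{C'}$. If $C=C'$, then $r_{C'}=0$ in $R(S)$. If not, $y_I\otimes r_{C'}$ is a multiple of (1). This proves the isomorphism.

*The equivalences.* The map $R(S)\to R(S/G)$ is an isomorphism if $\langle G\rangle\cap\langle S\rangle=0$. Otherwise it lowers the Krull dimension, which equals the rank. So (a) and (b) are equivalent. Under (b), every $\Phi_d/\Phi_{d-1}$ is free over $R(S)$, which gives (c). Under (c), $R$ and $\bar R\otimes R(S)$ have the same Hilbert series, which gives (b). ∎

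## 3. Proofs of Theorem 2 and Corollary 3

The first lemma is due to Herzog [He].

**Lemma 5.** *Let $A\subseteq A'$ be a graded algebra retract. View a finitely generated graded $A$-module $M$ as an $A'$-module through the retraction. Then $P^{A'}_M=P^{A'}_AP^A_M$.*

*Proof.* Take minimal free resolutions $F$ of $A$ over $A'$ and $F'$ of $M$ over $A$. Then $F\otimes_AF'$ is a minimal complex of free $A'$-modules. It is quasi-isomorphic to $A\otimes_AF'$, and hence to $M$. ∎

The second lemma is a base-change form of [DGT, Theorem 3.13]. Restriction to $V_X+kv$ maps $R(X)$ onto a polynomial ring $k[u]$.

**Lemma 6.** *If $X$ is a nonempty modular flat, then $R\otimes_{R(X)}k[u]\cong R(\mathcal A_v)$.*

*Proof.* Let $I\subseteq E$. If $\langle I\rangle\cap\langle X\rangle=0$, restriction is injective on $\langle I\rangle$, and its image meets the image of $\langle X\rangle$ only in zero. Otherwise, by modularity, $\langle I\rangle$ contains a form of $X$, and this remains true after restriction.

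So $\mathcal A$ and $\mathcal A_v$ have the same flats disjoint from $X$, with the same linear relations on them. Both satisfy condition (a) of Theorem 1 for $S=X$. Therefore the natural surjection $R\otimes_{R(X)}k[u]\to R(\mathcal A_v)$ is a map between free $k[u]$-modules with equal Hilbert series. ∎

**Proof of Theorem 2(a).** Killing the $R_G$ with $G\not\subseteq X$ retracts $R$ onto $R(X)$. By Lemma 5, $P^R_k=P^{R(X)}_kP^R_{R(X)}$.

By Theorem 1, the minimal $R$-resolution of $R(X)$ consists of free $R(X)$-modules. It therefore stays exact under $-\otimes_{R(X)}k$, and becomes the minimal $\bar R$-resolution of $k$. Thus $P^R_k=P^{R(X)}_kP^{\bar R}_k$.

Apply the same argument to $\mathcal A_v$, in which $X$ has rank one. Lemma 6 gives $R(\mathcal A_v)/(u)=\bar R$, so $P^{R(\mathcal A_v)}_k=(1+st)P^{\bar R}_k$. The formula follows. The Koszul statement follows because Poincaré series have nonnegative coefficients and constant term $1$. ∎

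**Proof of Theorem 2(b).** The inequality comes from the spectral sequence of the filtered bar complex. The flats missing $S$ are $\emptyset$ and the singletons outside $S$. By Theorem 1,
$$\Gamma:=\operatorname{gr}_SR=R(S)\oplus\bigoplus_{e\notin S}N_e,\qquad N_e=y_e\,R(S/e)[y_e].$$
Each $N_e$ is an ideal, and $R(S)$ is a retract. So $Q:=P^\Gamma_{R(S)}$ equals $1+s\sum_eP^\Gamma_{N_e}$.

In the exact sequence
$$0\to N_e(-1)\xrightarrow{\,y_e\,}N_e\to R(S/e)(-1)\to0,$$
the first map induces zero on $\operatorname{Tor}^\Gamma(-,k)$. With Lemma 5 this gives
$$(1+st)P^\Gamma_{N_e}=t\,P^\Gamma_{R(S/e)}=t\,Q\,P^{R(S)}_{R(S/e)}.$$
Solve for $Q$ and use $P^\Gamma_k=QP^{R(S)}_k$. ∎

**Proof of Corollary 3.** Let $S=\{x_i,\ x_i\pm x_j\}$ be the reflection arrangement of type $B_r$. Its coordinate flats are modular, so it is supersolvable and $R(S)$ is Koszul. The difference of any two added forms lies in $S$ up to sign. Hence $S$ meets every flat of rank two.

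Let $e=x_i-cx_1$, and let $X=\{x_1,x_i,x_1\pm x_i\}$, a modular flat of $S$. Then $S/e$ is a fibre of $S$ over $X$. Lemma 6 and the freeness of $R(S)$ over $R(X)$ give $P^{R(S)}_{R(S/e)}=P^{R(X)}_{k[u]}$.

Clearing denominators identifies $R(X)$ with the third Veronese subring of $k[x_1,x_i]$. The kernel of $R(X)\to k[u]$ becomes $J=\bigoplus_m e\cdot k[x_1,x_i]_{3m-1}$. The resolution of $(x_1,x_i)^2$, with three generators and two linear relations, yields
$$0\to J(-1)^2\to R(X)(-1)^3\to J\to0.$$
Iterating this sequence shows that $k[u]$ is linear. By Theorem 2(b), $R(\mathcal A_r)$ is Koszul.

Now suppose that $Y$ is a modular flat of $\mathcal A_r$ of rank between $2$ and $r-1$, and put $U=\langle Y\rangle$. A modular flat of a connected matroid is connected [Br, Corollary 3.16]. So the two-term forms in $Y$ make a connected graph on the set $I$ of indices that occur in $Y$. Consequently $U$ is either $\langle x_i:i\in I\rangle$, or the subspace of it vanishing at a vector $w$ with $w_i\neq0$ for all $i\in I$.

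In each case we find two forms of $\mathcal A_r$ whose span meets $U$ in a one-dimensional space containing no form of $\mathcal A_r$. This contradicts modularity.

* Suppose $U$ is a coordinate subspace and $1\in I$. Take $i\in I\setminus 1$ and $j\notin I$. Then $\langle x_i+x_j,\ x_j-cx_1\rangle\cap U$ is spanned by $x_i+cx_1$.
* Suppose $U$ is a coordinate subspace and $1\notin I$. Take distinct $i,j\in I$. Then $\langle x_i-cx_1,\ x_j-x_1\rangle\cap U$ is spanned by $x_i-cx_j$.
* Otherwise $|I|\geq3$. Take distinct $i,j,l\in I$ and a sign with $w_i\pm w_j\ne0$. Then $\langle x_i\pm x_j,\ x_l\rangle\cap U$ is spanned by a form with three nonzero coefficients. ∎

## 4. Proof of Theorem 4(a)

Put $\mathbb P=\mathbb P(V)$ and $\check{\mathbb P}=\mathbb P(V^*)$, where $V=k^3$. Let $\Pi$ be the set of $n=p^2+p+1$ rational points of $\check{\mathbb P}$, with representatives $f_i$ defined over $\mathbb F_p$. Put $D=\Pi\setminus E$.

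We realize $R(E)$ as a section ring on a surface and resolve $k$ by iterated kernel bundles, a standard technique (see [Pa]). The main task is to find a class of bundles that the iteration preserves.

### 4.1. Interpolation

**Lemma 7.** *No nonzero form of degree $p$ vanishes on $E$ if and only if evaluation maps the forms of degree $p-2$ onto $k^D$.*

*Proof.* A form of degree at most $p$ that vanishes on $\Pi$ vanishes on all $n$ rational lines, so it is zero. Thus the forms of degrees $p-2$ and $p$ give subspaces of $k^\Pi$ of dimensions $\binom p2$ and $\binom{p+2}2$. These add up to $n$.

If $g$ and $h$ have these degrees, then
$$(p-1)\sum_{i\in\Pi}(gh)(f_i)=\sum_{f\in\mathbb F_p^3}(gh)(f)=0,$$
because every monomial of $gh$ has an exponent less than $p-1$. So the two subspaces are orthogonal complements. The first surjects onto $k^D$ exactly when the second contains no nonzero vector supported on $D$. ∎

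Assume from now on that these conditions hold. Then $|D|\le\binom p2$, and the ideal sheaf $\mathcal I$ of $D$ in $\check{\mathbb P}$ satisfies
$$H^1(\mathcal I(m))=0\quad(m\ge p-2),\qquad H^2(\mathcal I(m))=0\quad(m\ge-2).\tag2$$

Each rational line contains at most $p-1$ points of $D$, so it cuts out a flat of $E$ of rank two. If a line contains a point $d\in D$, any other line through $d$ gives a disjoint flat of rank two. So the first flat is not modular. This proves the assertion about supersolvability.

### 4.2. The surface

We use the Deligne–Lusztig surface (see [Lan])
$$Z=\Big\{(v,\xi):\ \sum\xi_jv_j=\sum\xi_jv_j^p=0\Big\}\subset\mathbb P\times\check{\mathbb P}.$$
On the chart $v=(1,a,b)$, eliminating $\xi_0$ leaves the equation $\xi_1(a^p-a)+\xi_2(b^p-b)=0$. So $Z$ is the blow-up of $\mathbb P$ at its $n$ rational points. Let $H$ be the pullback of a line and $\Xi$ the sum of the exceptional curves.

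The second projection $\pi:Z\to\check{\mathbb P}$ is given by the cross product of $v$ and $(v_0^p,v_1^p,v_2^p)$. Its components generate the ideal sheaf of the rational points. Hence $\pi^*\mathcal O(1)$ has class
$$\Lambda=(p+1)H-\Xi.$$

For fixed $\xi$, the second equation of $Z$ is the $p$-th power of a linear form in $v$. That form is proportional to $\xi$ exactly when $\xi\in\Pi$. Thus $\pi$ is finite over $\check{\mathbb P}\setminus\Pi$. Its scheme-theoretic fibre over $i\in\Pi$ is the strict transform $C_i\cong\mathbb P^1$ of the line $f_i=0$. The $C_i$ are disjoint, and $C_i^2=-p$. Put
$$C=\sum_{i\in D}C_i,\qquad L=p\Lambda-C .$$
Then $L\cdot C_i$ is $0$ for $i\in E$ and $p$ for $i\in D$.

Sections of $p\Lambda$ are forms of degree $n-1$ with multiplicity at least $p$ at each rational point. The products $\sigma_i=\prod_{j\in\Pi\setminus i}f_j$ are such forms. The bundle $\mathcal O(p\Lambda)$ is trivial on each $C_j$, and $\sigma_i$ vanishes on $C_j$ exactly when $j\ne i$. A section vanishing on all $n$ curves $C_j$ is zero, by its degree.

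Hence the $\sigma_i$ form a basis of $H^0(p\Lambda)$, and those with $i\in E$ form a basis of $H^0(L)$. Since $\sigma_i=(\prod_jf_j)/f_i$, we conclude:
$$R(E)\text{ is the subalgebra of }T=\bigoplus_{m\ge0}H^0(mL)\text{ generated by }T_1.\tag3$$

**Lemma 8.** $H^1(Z,L-\Lambda)=H^2(Z,L-2\Lambda)=0$.

*Proof.* We first show that $H^1((p-1)\Lambda)=0$. The equations of $Z$ give a resolution on $\mathbb P\times\check{\mathbb P}$:
$$0\to\mathcal O(-p-1,p-3)\to\mathcal O(-p,p-2)\oplus\mathcal O(-1,p-2)\to\mathcal O(0,p-1)\to\mathcal O_Z((p-1)\Lambda)\to0.$$
By the Künneth formula, $H^1((p-1)\Lambda)$ is the cokernel of multiplication by $\sum\xi_jv_j$,
$$H^2(\mathcal O(-p-1,p-3))\longrightarrow H^2(\mathcal O(-p,p-2)).$$
For $p=2$ the target is zero. For $p\geq3$, identify the Čech monomial $v^{-\alpha-(1,1,1)}$ with $\eta^\alpha/\alpha!$. This is allowed because $|\alpha|<p$. The map becomes $\mathsf e=\sum\xi_j\,\partial/\partial\eta_j$, from polynomials of bidegree $(p-2,p-3)$ in $(\eta,\xi)$ to those of bidegree $(p-3,p-2)$.

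These spaces have equal dimension, so it suffices to prove that $\mathsf e$ is injective. Put $\mathsf f=\sum\eta_j\,\partial/\partial\xi_j$, so that $[\mathsf e,\mathsf f]=\deg_\xi-\deg_\eta$. If $\mathsf eg=0$, then
$$\mathsf e\,\mathsf f^jg=-j^2\,\mathsf f^{j-1}g .$$
Since $\mathsf f^{p-2}g=0$ and $1,\dots,p-2$ are invertible, descending induction gives $g=0$.

By (2), the map $H^0((p-1)\Lambda)\to H^0(C,\mathcal O_C((p-1)\Lambda))\cong k^D$ is onto. Hence $H^1(L-\Lambda)=0$.

Finally, $H$ is nef and
$$(K_Z-L+2\Lambda)\cdot H=|D|-(p^2-p+1)<0.$$
Serre duality gives $H^2(L-2\Lambda)=0$. ∎

### 4.3. A class of bundles closed under syzygies

Call a vector bundle $\mathcal F$ on $Z$ *good* if:

* **(G1)** $H^1(\mathcal F(-\Lambda))=H^2(\mathcal F(-2\Lambda))=0$;
* **(G2)** $\mathcal F|_{C_i}$ is trivial for $i\in E$, and is a sum of line bundles of degree at least $p-1$ for $i\in D$.

By Lemma 8, $\mathcal O(L)$ is good. We need two elementary facts.

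**(A)** *If all summands of a bundle $\mathcal E$ on all the $C_i$ have degree at least $-1$, then $R^j\pi_*\mathcal E=0$ for $j>0$.*

Indeed, $H^1(\mathcal E(-mC_i)|_{C_i})=0$ for all $m\ge0$, and the theorem on formal functions applies.

**(B)** *Let $\mathcal E_1\to\mathcal E_0\to\mathcal N\to0$ be a complex of coherent sheaves on $\check{\mathbb P}$ that is exact outside a finite set. If $H^1(\mathcal E_0)=H^2(\mathcal E_1)=0$, then $H^1(\mathcal N)=0$.*

Indeed, $\mathcal E_1$ maps to $\ker(\mathcal E_0\to\mathcal N)$ with cokernel of finite length, so this kernel has $H^2=0$. Hence the image of $\mathcal E_0$ has $H^1=0$, and this image has finite colength in $\mathcal N$.

**Lemma 9.** *Let $\mathcal F$ be good.*

1. *$\mathcal F$ is globally generated, and each map $H^0(\mathcal F)\to H^0(\mathcal F|_{C_i})$ is onto.*
2. *$H^1(\mathcal F(m\Lambda-C))=0$ for $m\ge p-2$.*
3. *The map $H^0(\mathcal F)\otimes H^0(m\Lambda-C)\to H^0(\mathcal F(m\Lambda-C))$ is onto for $m\ge p-1$.*

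*Proof.* Put $\mathcal G=\pi_*\mathcal F$ and $W=H^0(\mathcal F)$. By (A) and (G1), $\mathcal G$ is $0$-regular in the sense of Castelnuovo and Mumford. It therefore has a linear resolution [Laz, Proposition 1.8.8], beginning
$$\mathcal O(-2)^{b_2}\to\mathcal O(-1)^{b_1}\to W\otimes\mathcal O\to\mathcal G\to0.\tag4$$
In particular, $W$ generates $\mathcal F$ wherever $\pi$ is finite.

Applying (A) to $\mathcal F(-C_i)$ shows that $\mathcal G$ surjects onto the skyscraper sheaf $H^0(\mathcal F|_{C_i})$. Hence $W\to H^0(\mathcal F|_{C_i})$ is onto. As $\mathcal F|_{C_i}$ is globally generated, part 1 follows.

Put $\mathcal G'=\pi_*(\mathcal F(-C))$. The natural map $\mathcal G\otimes\mathcal I\to\mathcal G'$ is an isomorphism away from $D$. We claim that it is onto everywhere. Local coordinates at a point $i\in D$ generate the ideal $\mathcal O(-C_i)$. So near $C_i$ there is an exact sequence
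$$0\to\mathcal F(C_i)\to\mathcal F^{\oplus2}\to\mathcal F(-C_i)\to0 .$$
On $C_i$, the summands of $\mathcal F(C_i)$ have degree at least $(p-1)-p=-1$. By (A), the last map remains onto after applying $\pi_*$. This proves the claim.

Tensoring (4) with $\mathcal I$ now gives a complex
$$\mathcal I(-2)^{b_2}\to\mathcal I(-1)^{b_1}\to W\otimes\mathcal I\xrightarrow{\ \epsilon\ }\mathcal G'\to0 .$$
It is exact outside $D$, and $\epsilon$ is onto.

By (B) and (2), $H^1(\mathcal G'(m))=0$ for $m\ge p-2$. Together with (A) for $\mathcal F(-C)$, this is part 2.

By (B) and (2) again, $H^1((\ker\epsilon)(m))=0$ for $m\ge p-1$. So $W\otimes H^0(\mathcal I(m))\to H^0(\mathcal G'(m))$ is onto. Sections of $\mathcal I(m)$ pull back to sections of $m\Lambda-C$, which gives part 3. ∎

**Lemma 10.** *Let $\mathcal F$ be good, and let $\mathcal M$ be the kernel of $H^0(\mathcal F)\otimes\mathcal O_Z\to\mathcal F$. Then $\mathcal F(L)$ and $\mathcal M(L)$ are good.*

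*Proof.* Consider the exact sequence of vector bundles
$$0\to\mathcal M\to H^0(\mathcal F)\otimes\mathcal O_Z\to\mathcal F\to0.$$
Twist it by $L-\Lambda=(p-1)\Lambda-C$. Lemmas 8 and 9(3) give $H^1(\mathcal M(L-\Lambda))=0$. Lemma 9(2) gives $H^1(\mathcal F(L-\Lambda))=0$.

Twist it instead by $L-2\Lambda=(p-2)\Lambda-C$. The middle term has $H^2=0$ by Lemma 8, and the last term has $H^1=0$ by Lemma 9(2). So both outer terms have $H^2=0$. This proves (G1) for both bundles.

Condition (G2) is clear for $\mathcal F(L)$. By Lemma 9(1), $H^1(\mathcal M|_{C_i})=0$, so the summands of $\mathcal M|_{C_i}$ have degree at least $-1$. For $i\in D$, twisting by $L$ raises these degrees by $p$. For $i\in E$, the bundle $\mathcal M|_{C_i}$ is the kernel of a surjection of trivial bundles on $\mathbb P^1$. It is therefore trivial, and $L\cdot C_i=0$. ∎

### 4.4. The linear resolution

For good $\mathcal F$, put $M(\mathcal F)=\bigoplus_{m\ge0}H^0(\mathcal F(mL))$. Each $\mathcal F(mL)$ with $m\geq0$ is good. Lemma 9(3), applied to the class $p\Lambda-C=L$, therefore gives
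$$M(\mathcal F)_{m+1}=T_1\cdot M(\mathcal F)_m\qquad(m\ge0).$$
Taking $\mathcal F=\mathcal O(L)$ shows that $T$ is generated in degree one. So $T=R(E)$ by (3).

Since $H^0(\mathcal M)=0$, we have an exact sequence
$$0\to M(\mathcal M(L))(-1)\to H^0(\mathcal F)\otimes T\to M(\mathcal F)\to0 .$$
By Lemma 10 this can be iterated, so $M(\mathcal F)$ is linear for every good $\mathcal F$. The maximal graded ideal of $T$ is $M(\mathcal O(L))(-1)$. Hence $R(E)$ is Koszul. ∎

**An explicit family.** For $p\ge5$, let $D$ be the classical projective triangle. It consists of the points $(0:1:-a)$, $(-a:0:1)$ and $(1:-a:0)$, where $a$ runs over the squares of $\mathbb F_p$, including zero. A line missing the three vertices meets the sides at parameters with product $1$, so one parameter is a square. Thus $D$ meets every line.

The sides successively contribute $(p+3)/2$, $(p+1)/2$ and $(p-1)/2$ new points. These numbers are at most $p-1$, $p-2$ and $p-3$. So forms $g_1+\xi_0g_2+\xi_0\xi_1g_3$ of degree $p-2$ interpolate arbitrary values on $D$, one side at a time. Hence $\Pi\setminus D$ is Koszul and not supersolvable.

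## 5. Proof of Theorem 4(b)

The probability that $E$ contains a whole line is at most $n\delta^{p+1}$, which tends to zero. Let $\kappa(E)$ be the dimension of the space of forms of degree $p$ vanishing on $E$. By part (a), it suffices to show that $\kappa(E)=0$ with probability tending to one.

Fix $1/2<t_0<t_1<\delta$, and write $\mathbb E_t$ for expectation at density $t$.

**Step 1: $\mathbb E_{t_1}\kappa=o(p^2)$.** We follow the argument of [K+] for doubly transitive codes. Fix $x\in\Pi$. Consider the event that every form of degree $p$ vanishing on $E\setminus x$ also vanishes at $x$. This event is increasing. It is invariant under the stabilizer of $x$ in $\mathrm{PGL}_3(\mathbb F_p)$, which is transitive on $\Pi\setminus x$.

Let $1-\phi(t)$ be its probability, which does not depend on $x$. Differentiating with respect to the inclusion probability of each point gives $\frac d{dt}\mathbb E_t\kappa=-n\phi(t)$. Since $\kappa(\Pi)=0$,
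$$\mathbb E_t\kappa=n\int_t^1\phi,\qquad \int_0^1\phi=\frac1n\binom{p+2}2\longrightarrow\frac12 .$$
As $\phi$ is nonincreasing, $\phi(t_0)\le 1/(2t_0)+o(1)$. This is bounded away from $1$.

The Friedgut–Kalai theorem [FK, Theorem 2.1] concerns increasing events in $N$ independent bits that are invariant under a transitive group. It says that their probability passes from $\varepsilon$ to $1-\varepsilon$ within a density interval of length $O(\log(1/\varepsilon)/\log N)$. Hence $\phi(t_1)\to0$, and $\mathbb E_{t_1}\kappa\le n\phi(t_1)=o(p^2)$.

**Step 2: a space of forms of degree $p$ and dimension $j\ge1$ contains a form that is nonzero at $p\sqrt j/7$ or more points of $\Pi$.** Choose a rational affine chart containing a rational point at which some member is nonzero. Represent the resulting functions on $\mathbb F_p^2$ by polynomials in $a,b$ of degree less than $p$ in each variable.

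In total degree at most $p$, the kernel of this reduction is spanned by $a^p-a$ and $b^p-b$. So we obtain a space of dimension at least $\max(1,j-2)\ge j/3$. Its members have at least $j/3$ distinct lexicographic leading monomials $a^\alpha b^\beta$, all with $\alpha+\beta\le p$.

A polynomial with leading monomial $a^\alpha b^\beta$ is nonzero at $(p-\alpha)(p-\beta)$ or more points. To see this, first choose $b$ so that the leading coefficient in $a$ is nonzero, and then choose $a$. The larger of the two factors is at least $p/2$.

The number of monomials for which the smaller factor is at most $m$ is at most $2\sum_{l=1}^m(l+1)\le4m^2$. So for some leading monomial the smaller factor is at least $\sqrt{j/12}$. The claim follows because $2\sqrt{12}<7$.

**Step 3: adding points.** Start with a random set of density $t_1$, and add independent uniform points of $\Pi$ one at a time. While $\kappa=j\ge1$, Step 2 shows that the next point lowers $\kappa$ with probability at least $p\sqrt j/(7n)$. The expected number of points needed to reach $\kappa=0$ is therefore at most
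$$\mathbb E_{t_1}\sum_{j=1}^{\kappa}\frac{7n}{p\sqrt j}\;\le\;\frac{14n}{p}\sqrt{\mathbb E_{t_1}\kappa}\;=\;o(n).$$

Define $\gamma>0$ by $(1-t_1)e^{-\gamma}=1-\delta$. Stop after an independent Poisson number of points with mean $\gamma n$. The resulting set contains each point independently with probability $\delta$. With probability tending to one, more than $\gamma n/2$ points were added. By Markov's inequality, $\kappa=0$ with probability tending to one. ∎

## References

* [BB] V. Borovik, C. Briand, *Degenerating discriminants*, arXiv:2607.17966.
* [Br] T. Brylawski, *Modular constructions for combinatorial geometries*, Trans. Amer. Math. Soc. 203 (1975).
* [DGT] G. Denham, M. Garrousian, Ş. Tohăneanu, *Modular decomposition of the Orlik–Terao algebra of a hyperplane arrangement*, arXiv:1211.4562.
* [FK] E. Friedgut, G. Kalai, *Every monotone graph property has a sharp threshold*, Proc. Amer. Math. Soc. 124 (1996).
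* [He] J. Herzog, *Algebra retracts and Poincaré-series*, Manuscripta Math. 21 (1977).
* [K+] S. Kudekar, S. Kumar, M. Mondelli, H. Pfister, E. Şaşoğlu, R. Urbanke, *Reed–Muller codes achieve capacity on erasure channels*, IEEE Trans. Inform. Theory 63 (2017).
* [Lan] A. Langer, *Birational geometry of compactifications of Drinfeld half-spaces over a finite field*, arXiv:1711.05281.
* [Laz] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.
* [LLM] T. Le, C. Lowen, J. McCullough, *Koszul Orlik–Solomon algebras from non-supersolvable arrangements*, arXiv:2609.03836.
* [Ox] J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.
* [Pa] G. Pareschi, *Koszul algebras associated to adjunction bundles*, J. Algebra 157 (1993).
* [PS] N. Proudfoot, D. Speyer, *A broken circuit ring*, Beiträge Algebra Geom. 47 (2006).
* [St] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, Amer. Math. Soc., 1996.
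* [Te] H. Terao, *Algebras generated by reciprocals of linear forms*, J. Algebra 250 (2002).
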